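\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\title{Dimension-free maximal regularity for viscous Hamilton-Jacobi equations and superquadratic Bellman equations in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve second order Hamilton-Jacobi-Bellman equations in Hilbert spaces when the Hamiltonian grows like $|p|^\gamma$, for any $\gamma>1$, and the running cost $f$ is only measurable. Bounded costs give solutions with bounded gradient. If $\exp(|f|^\sigma)$ is integrable against the invariant Gaussian measure and $\sigma>2/\gamma'$, there is a strong solution whose Hamiltonian term has the same integrability as $f$, up to a logarithm. For $\sigma<2/\gamma'$ existence fails. The proofs rest on a sharp dimension-free gradient bound, obtained by shifting the adjoint diffusion in two opposite directions. We also show that the best constant in the Lipschitz estimate for $-\Delta u+|Du|^\gamma=f$ in $\R^d$ has order $\log^2 d$.
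\end{abstract}

\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 35F21, 35R15, 35B65, 49L12, 93E20.}\\
{\footnotesize \textbf{Keywords}. Hamilton-Jacobi-Bellman equations in infinite dimensions, superquadratic Hamiltonians, maximal regularity, dimension-free estimates, adjoint method.}

\section{Introduction}

This paper answers two questions on viscous Hamilton-Jacobi equations with rough right-hand side. The first is whether the problem
\begin{equation}\label{hjb}\tag{HJB}
\begin{cases}
\partial_t u-\LL u+H(\nabla u)=f(x,t)&\text{ in }Q_T=E\times(0,T),\\
u(x,0)=u_0(x)&\text{ in }E
\end{cases}
\end{equation}
is solvable when $E$ is an infinite dimensional Hilbert space, $\LL$ is an Ornstein-Uhlenbeck operator, $H$ is superquadratic and $f$ has no smoothness. The second is how the Lipschitz estimate for
\begin{equation}\label{ell}\tag{HJ}
-\Delta u+|Du|^\gamma=f(x)\quad\text{ in }\R^d
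\end{equation}
depends on $d$. Throughout, $\gamma>1$ and $\gamma'=\gamma/(\gamma-1)$.

\medskip

{\bf Bellman equations in Hilbert spaces. }Let $E$ be a separable Hilbert space with orthonormal basis $(e_k)$, and let
\begin{equation}\label{A}\tag{$A$}
Ae_k=a_ke_k,\qquad Ge_k=g_ke_k,\qquad a_k,g_k>0,\qquad \sup_k g_k+\sum_k g_k^2/a_k<\infty.
\end{equation}
We write $\LL u=\mathrm{Tr}(G^2D^2u)-Ax\cdot Du$ and $\nabla u=GDu$, and denote by $\mu$ the centered Gaussian measure with covariance $G^2A^{-1}$. After a time reversal, \eqref{hjb} is the Bellman equation for the control of $dX=-(AX+G\alpha)\,ds+\sqrt2\,G\,dW$ with running cost $H^*(\alpha)+f$. The choice $a_k=k^2$, $g_k=1$ corresponds to the heat equation on an interval driven by space-time white noise. One looks for solutions that have a gradient, because the candidate optimal feedback is $DH(\nabla u)$.

Let us recall what is available; a general reference is \cite{FGS}. When $H$ is globally Lipschitz, which is the case for bounded controls, a fixed point argument handles bounded data \cite{CDP}, and also data in $L^2(\mu)$ \cite{GG}. When $H$ is only locally Lipschitz, an a priori gradient bound is needed. Gozzi \cite{Gozzi} obtained it from the regularity of the data. Masiero \cite{Masiero} treated quadratic Hamiltonians with continuous data, and superquadratic ones with Lipschitz data. Masiero and Richou \cite{MR} allowed superquadratic Hamiltonians with unbounded, locally Lipschitz data. For $H(p)=|p|^2$ the Hopf-Cole transformation gives a Schr\"odinger equation, and in the stationary case Gross \cite{Gross} proved dimension-free estimates under exponential integrability of $f$. Above quadratic growth that transformation is lost, and the associated backward stochastic equations are in general ill-posed \cite{DHB}. To our knowledge, the existence of solutions with a gradient has been open for $\gamma>2$ even when $f$ is bounded and uniformly continuous.

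In finite dimensions the picture is much more complete. For $f\in L^q$, the term $|Du|^\gamma$ belongs to $L^q$ as soon as $q>d/\gamma'$ in the stationary case, as conjectured by P.-L. Lions, and $q>(d+2)/\gamma'$ in the parabolic one. See \cite{CGarma,CGpar,Cirant}, and \cite{KZ} for the superquadratic endpoint. Those proofs use Sobolev inequalities, the bound $|D^2u|^2\ge(\Delta u)^2/d$, or compactness. Their constants depend on $d$ and are mostly implicit, see the survey \cite{Goffi}. Since the thresholds diverge with $d$, they also leave open which condition on $f$ is the right one in infinite dimensions.

\smallskip

We assume that $H\in C^1(E)$ is convex and that, for some $C_H\ge1$ and all $p\in E$,
\begin{equation}\label{H}\tag{$H$}
H(p)\ge C_H^{-1}|p|^\gamma-C_H,\qquad |H(0)|+|DH(p)|\le C_H(1+|p|^{\gamma-1}).
\end{equation}
Set $\BB(q,p)=H(q)-H(p)-DH(p)\cdot(q-p)\ge0$. The sharp estimates require convexity in the quantitative form
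\begin{equation}\label{Hp}\tag{$H^+$}
\BB(q,p)\ge C_H^{-1}(|p|+|q|)^{\gamma-2}|q-p|^2\qquad\text{whenever }|p|+|q|\ge C_H.
\end{equation}
Both conditions hold for $|p|^\gamma$ and $(1+|p|^2)^{\gamma/2}$, with $C_H$ depending on $\gamma$ only. The initial datum is bounded and continuous, and satisfies
\begin{equation}\label{I}\tag{$I$}
|u_0(x+Gh)-u_0(x)|\le L|h|\qquad\text{for all }x,h\in E.
\end{equation}
Mild and strong solutions, and the space $\WW$ of functions with $u,\nabla u,\partial_tu,\LL u\in L^2(\mu\otimes dt)$, are defined in Section \ref{prel}.

\begin{thm}\label{main1}
Assume \eqref{A}, \eqref{H} and \eqref{I}. Let $f$ be a Borel function with $|f|\le F$, where $F\ge1$. Then \eqref{hjb} has a unique mild solution, and $\|\nabla u\|_\infty$ is bounded in terms of $\gamma,C_H,T,L,\|u_0\|_\infty$ and $F$ only. If \eqref{Hp} also holds, then
\begin{equation}\label{sharp}
\|\nabla u\|_\infty^\gamma\le C\Big(L^\gamma+F\log^2\big(2+TF^{2/\gamma'}\big)\Big),\qquad C=C(\gamma,C_H).
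\end{equation}
\end{thm}

The existence statement is mainly of interest for $\gamma>2$. Estimate \eqref{sharp} seems to be new for every $\gamma$, and its dependence on $F$ and $T$ is optimal already in one dimension (Remark \ref{optimal}). Since it is almost linear in $F$, it also gives access to unbounded costs.

\begin{thm}\label{main2}
Assume \eqref{A}, \eqref{H}, \eqref{Hp} and \eqref{I}. Suppose that
\begin{equation}\label{expf}
\iint_{Q_T}\exp(|f|^\sigma)\,d\mu\,dt\le K.
\end{equation}
\begin{itemize}
\item[(i)] If $\sigma>2/\gamma'$, then \eqref{hjb} has a strong solution such that
\begin{equation}\label{maxreg}
\|u\|_{\WW}+\iint_{Q_T}\exp\bigg(c\,\Big[\frac{|\nabla u|^\gamma}{\log^2(e+|\nabla u|)}\Big]^{\sigma}\bigg)\,d\mu\,dt\le C.
\end{equation}
The constants $c,C>0$ depend on $\gamma,C_H,\sigma,K,T,L,\|u_0\|_\infty$ only. This is the only strong solution with $\exp(|\nabla u|^\beta)\in L^1(\mu\otimes dt)$ for some $\beta>2(\gamma-1)$.
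\item[(ii)] If $0<\sigma<2/\gamma'$, there is an $f$ for which the integral in \eqref{expf} is finite and \eqref{hjb} has no strong solution.
\end{itemize}
\end{thm}

Thus $\sigma>2/\gamma'$ is the infinite dimensional counterpart of $q>(d+2)/\gamma'$. By Fernique's theorem, part (i) covers every Borel cost with $|f(x,t)|\le C(1+|x|^m)$ and $m<\gamma'$. We do not treat the endpoint $\sigma=2/\gamma'$, and we do not know whether the logarithm in \eqref{maxreg} is necessary. For $\gamma=2$, the stationary results of \cite{Gross} concern exactly this endpoint.

The proofs run as follows. Let $M=\|\nabla u\|_\infty$, and let $S(r)$ be the largest slope of $u$ between points at distance at least $r$. Linear smoothing shows that $S(r)$ is close to $M$ when $r$ is a small multiple of $M^{1-\gamma}$. To estimate $S$, we follow the diffusion whose law solves the adjoint of the linearized equation and compare it with shifted copies. One shift gives a H\"older bound, which is enough for existence. Two opposite shifts give
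\[
S(r)\le\max\Big\{S(3r/2),\tfrac45M\Big\}+C\sqrt{FM^{2-\gamma}}.
\]
Iterating over $N$ scales yields $M^\gamma\lesssim N^2F$, which leads to \eqref{sharp}. For unbounded $f$ we truncate at height $F$. The linearized equation then has a drift of size about $F^{1/\gamma'}$, so it amplifies errors by about $\exp(F^{2/\gamma'})$. The truncation error is about $\exp(-F^\sigma)$, and comparing the two explains the threshold.

Several of these tools have earlier sources. The adjoint method is due to Evans \cite{Evans}, and closing nonlinear estimates by interpolation goes back to Amann and Crandall \cite{AC}. Cirant and Goffi \cite{CGpar} proved H\"older bounds by translating the adjoint variable, combined them with interpolation, and compared solutions with those of truncated problems. We use all three devices. Opposite perturbations of an optimal trajectory are the classical route to semiconcavity \cite{CS}. Dimension-free gradient bounds based on couplings can be found in \cite{PP}.

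\medskip

{\bf Dependence on the dimension. }Lipschitz bounds for \eqref{ell} that involve no derivatives of $f$ go back to Lions \cite{Lions}. Let $\Lambda_\gamma(d)$ be the smallest constant such that
\[
\|Du\|_\infty^\gamma\le\Lambda_\gamma(d)\,\|f\|_\infty
\]
whenever $f\in L^\infty(\R^d)$ and $u$ is a globally Lipschitz solution of \eqref{ell} lying in $W^{2,q}_{\rm loc}(\R^d)$ for all $q<\infty$. In view of \eqref{sharp} one might expect $\Lambda_\gamma$ to be bounded. This narrowly fails.

\begin{thm}\label{main3}
For every $\gamma>1$ there is $C=C(\gamma)$ such that, for all $d\ge1$,
\[
C^{-1}\log^2(d+1)\le\Lambda_\gamma(d)\le C\log^2(d+1).
\]
The lower bound is realized by functions $u\in C_c^\infty(\R^d)$.
\end{thm}

For $\gamma=2$ this is a statement on Schr\"odinger operators. Logarithmic gradient bounds with optimal dependence on the coefficients, in fixed dimension, are proved in \cite{SS}. We obtain the optimal dependence on $d$ for entire solutions.

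\begin{cor}\label{schr}
Every positive solution of $\Delta\psi=V\psi$ in $\R^d$ with $V\in L^\infty(\R^d)$ satisfies
\[
|D\log\psi|\le C\log(d+1)\,\|V\|_\infty^{1/2}
\]
with an absolute constant $C$. The factor $\log(d+1)$ cannot be replaced by one of smaller order.
\end{cor}

{\bf Outline}. Section \ref{prel} contains the linear estimates and the duality inequality. Section \ref{bounds} proves the a priori bounds in $\R^d$. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{hilb}, and Theorem \ref{main3} in Section \ref{stat}. The example behind the lower bounds is built in the Appendix.

\section{Preliminaries}\label{prel}

\subsection{The Ornstein-Uhlenbeck semigroup and mild solutions}

The facts recalled here and in the next subsection are standard, see \cite{DPZ,FGS}. Let $W$ be a cylindrical Wiener process, and set
\[
Z^x_t=e^{-tA}x+\sqrt2\int_0^te^{-(t-s)A}G\,dW_s,\qquad P_t\varphi(x)=\EE\,\varphi(Z_t^x).
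\]
By $\nabla\varphi(x)$ we mean the G\^ateaux gradient at $h=0$ of $h\mapsto\varphi(x+Gh)$. For $\varphi$ bounded and Borel, the Cameron-Martin formula gives
\[
\nabla P_t\varphi(x)\cdot h=\frac1{\sqrt2\,t}\,\EE\Big[\varphi(Z^x_t)\int_0^te^{-sA}h\cdot dW_s\Big].
\]
Since $e^{-tA}$ is a contraction commuting with $G$, we have
\begin{equation}\label{smooth}
|\nabla P_t\varphi|^2\le\frac{P_t(\varphi^2)}{2t},\qquad\text{and}\qquad|\nabla P_t\varphi|\le L\ \text{ if $\varphi$ satisfies \eqref{I}}.
\end{equation}
The same bounds hold in $\R^d$ with $G=\mathrm{Id}$ and any matrix $A$ such that $Ax\cdot x\ge0$. There the second bound also holds for unbounded Lipschitz functions.

A \emph{mild solution} of \eqref{hjb} is a bounded Borel function $u$ on $E\times[0,T]$ such that $\nabla u$ exists for $t>0$, is bounded and Borel, and at every point
\begin{equation}\label{mild}
u(t)=P_tu_0+\int_0^tP_{t-s}\big[f(s)-H(\nabla u(s))\big]\,ds.
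\end{equation}

\subsection{Strong solutions and a stability estimate}

The semigroup $P_t$ is symmetric on $L^2(\mu)$. Its generator $\LL$ satisfies $-\int\varphi\,\LL\psi\,d\mu=\int\nabla\varphi\cdot\nabla\psi\,d\mu$, where $\nabla$ now denotes the closure of $GD$. By \eqref{smooth}, the two meanings of $\nabla P_t\varphi$ agree almost everywhere. We put $\nu=\mu\otimes dt$, write $\|\cdot\|_2$ for the norm of $L^2(Q_T,\nu)$, and set
\[
\WW=H^1(0,T;L^2(\mu))\cap L^2(0,T;\mathrm{Dom}\,\LL),\qquad\|u\|_\WW=\|u\|_2+\|\nabla u\|_2+\|\partial_tu\|_2+\|\LL u\|_2.
\]
By the spectral theorem, the solution of $\partial_tu-\LL u=g$, $u(0)=u_0$ satisfies
\begin{equation}\label{L2}
\|u\|_\WW\le C(T)\big(\|u_0\|_{L^2(\mu)}+\|\nabla u_0\|_{L^2(\mu)}+\|g\|_2\big).
\end{equation}
A \emph{strong solution} of \eqref{hjb} is a function $u\in\WW$ with $u(0)=u_0$ which solves the equation $\nu$-almost everywhere. If $f$ is bounded and \eqref{I} holds, mild solutions are strong by \eqref{L2}.

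\begin{lemma}\label{stab}
Let $w\in\WW$ with $w(0)=0$ satisfy $|\partial_tw-\LL w|\le N|\nabla w|+|g|$, where $N\ge1$ is a constant. Then $\|w\|_\WW\le Ce^{CN^2}\|g\|_2$ with $C=C(T)$.
\end{lemma}

\begin{proof}
Testing with $w$ and using Young's inequality,
\[
\frac{d}{dt}\int w^2\,d\mu+\int|\nabla w|^2\,d\mu\le2N^2\int w^2\,d\mu+\int g^2\,d\mu.
\]
Hence $\|\nabla w\|_2\le e^{N^2T}\|g\|_2$, and we conclude by \eqref{L2}.
\end{proof}

\subsection{Shifts of the adjoint diffusion}\label{shifts}

Here and in Section \ref{bounds} we work in $\R^d$ with
\begin{equation}\label{fin}
\partial_tu-\Delta u+Ax\cdot Du+H(Du)=f\quad\text{in }\R^d\times J,
\end{equation}
where $A$ is a matrix with $Ax\cdot x\ge0$, $H$ is convex and satisfies \eqref{H}, $|f|\le F$ and $F\ge1$. The time interval is either $J=[0,T]$, in which case $u(\cdot,0)$ is $L$-Lipschitz, or $J=\R$, in which case we put $L=0$. A \emph{Lipschitz solution} is a continuous function which belongs to $W^{2,1}_{q,\rm loc}$ in the interior for all $q<\infty$, solves \eqref{fin} almost everywhere, and has
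\[
M:=\sup|Du|<\infty.
\]

Let $t$ be an interior point of $J$, and let $\tau>0$ be such that $t-\tau\in J$. Suppose that $dX_s=-(AX_s+\alpha_s)\,ds+\sqrt2\,dW_s$ and $X_0=x$, with $\alpha$ bounded and progressively measurable. The It\^o-Krylov formula \cite[Theorem 2.10.1]{Krylov} gives, with $q_s=Du(X_s,t-s)$,
\begin{equation}\label{ito}
u(x,t)=\EE\Big[u(X_\tau,t-\tau)+\int_0^\tau\big(\alpha_s\cdot q_s-H(q_s)+f(X_s,t-s)\big)\,ds\Big].
\end{equation}
The localization is harmless because $Du$ is bounded, and the case $t-\tau=0$ follows by continuity. For $\alpha=0$ this is Duhamel's formula.

Given $y\in\R^d$, Girsanov's theorem provides a weak solution of
\[
dY_s=-\big(AY_s+DH(p_s)\big)\,ds+\sqrt2\,dW_s,\qquad Y_0=y,\qquad p_s:=Du(Y_s,t-s).
\]
We call $Y$ the \emph{adjoint diffusion}, since its law solves the Fokker-Planck equation dual to the linearization of \eqref{fin}.

\begin{lemma}\label{shift}
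Let $x\in\R^d$, and let $b_s$ be a bounded progressively measurable real process. Define
\[
\kappa_s=b_s\,e^{-sA}(x-y),\qquad\zeta_s=\Big(1-\int_0^sb_r\,dr\Big)e^{-sA}(x-y),\qquad q_s=Du(Y_s+\zeta_s,t-s).
\]
Then
\[
u(x,t)-u(y,t)\le\EE\Big[u(Y_\tau+\zeta_\tau,t-\tau)-u(Y_\tau,t-\tau)+\int_0^\tau\big(\kappa_s\cdot q_s-\BB(q_s,p_s)\big)\,ds\Big]+2F\tau.
\]
\end{lemma}

\begin{proof}
Since $\zeta'=-A\zeta-\kappa$, the process $X=Y+\zeta$ starts at $x$ and has control $\alpha=DH(p)+\kappa$. Write \eqref{ito} for $X$ and for $Y$, and subtract.
\end{proof}

When $J=[0,T]$, the choice $b=0$, $\tau=t$ gives
\begin{equation}\label{short}
u(x,t)-u(y,t)\le L|x-y|+2Ft.
\end{equation}

\section{Dimension-free bounds for solutions in $\R^d$}\label{bounds}

Let $u$ be a Lipschitz solution of \eqref{fin}. For $\rho,r>0$ we set
\[
\omega(\rho)=\sup\big\{u(x,t)-u(y,t):\ t\in J,\ |x-y|\le\rho\big\},\qquad S(r)=\sup_{\rho\ge r}\frac{\omega(\rho)}\rho.
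\]
The function $S$ is nonincreasing and $S\le M$. By continuity, interior times suffice in the definition of $\omega$. Unless stated otherwise, constants in this section depend only on $\gamma$ and $C_H$. They never depend on $d$ or $A$.

\subsection{An interpolation inequality}

\begin{lemma}\label{interp}
There is $c_0\in(0,1)$ such that, if $M\ge4L$ and $M^\gamma\ge F$, then
\[
S\big(c_0M^{1-\gamma}\big)\ge\tfrac9{10}M.
\]
\end{lemma}

\begin{proof}
Since $M^\gamma\ge F\ge1$, we have $|f-H(Du)|\le C_1M^\gamma$. For a small $\delta>0$, let $\sqrt\tau=\delta M^{1-\gamma}$ and $r=\delta\sqrt\tau$. Write Duhamel's formula for $u(t)$ starting from time $t-\tau$, or from time $0$ if $t-\tau\notin J$. By \eqref{smooth}, the gradient of the integral term is at most $\sqrt{2\tau}\,C_1M^\gamma=\sqrt2C_1\delta M$.

If we started from time $0$, then $|Du(\cdot,t)|\le L+\sqrt2C_1\delta M\le M/2$ for $\delta$ small. Otherwise let $\varphi=u(\cdot,t-\tau)$, and note that $\varphi(x)-\varphi(y)\le S(r)|x-y|+Mr$ for all $x,y$. The function
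\[
\varphi_1(x)=\inf_y\{\varphi(y)+S(r)|x-y|\}
\]
is then $S(r)$-Lipschitz, and $0\le\varphi-\varphi_1\le Mr$. Applying the two bounds in \eqref{smooth} to $\varphi-\varphi_1$ and $\varphi_1$ gives $|DP_\tau\varphi|\le S(r)+\delta M$. Taking the supremum over $t$,
\[
M\le\max\big\{M/2,\ S(r)+(1+\sqrt2C_1)\delta M\big\}.
\]
We fix $\delta$ small and put $c_0=\delta^2$.
\end{proof}

\subsection{H\"older bounds for convex Hamiltonians}

\begin{prop}\label{holder}
Let $J=[0,T]$ and let $u_0=u(\cdot,0)$ be bounded. Then $M$ is bounded by a constant depending only on $\gamma,C_H,L,\|u_0\|_\infty,F$ and an upper bound for $T$.
\end{prop}

\begin{proof}
Constants in this proof may depend on all the listed quantities.

\textbf{Step 1:} integrability of the gradient along $Y$. By convexity and \eqref{H}, for a small fixed $\eps\in(0,1)$,
\[
DH(p)\cdot p-H(p)\ge\frac{\eps H(p)-H(\eps p)}{1-\eps}\ge c|p|^\gamma-C.
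\]
Take $\tau=t$ in \eqref{ito}. The choice $\alpha=0$ bounds $u$ from above, and the choice $X=Y$ bounds it from below. Once $|u|\le C$ is known, \eqref{ito} for $Y$ gives $\EE\int_0^\tau|p_s|^\gamma ds\le C$ for all $\tau\le t$. Hence
\begin{equation}\label{cross}
\EE\int_0^\tau|p_s|\,ds\le C\tau^{1/\gamma'}.
\end{equation}

\textbf{Step 2:} the H\"older bound. By \eqref{H} and Young's inequality, $\BB(q,p)\ge c|q|^\gamma$ whenever $|q|\ge C_2(1+|p|)$, for a large $C_2$. Therefore, for all $p,q,\kappa$,
\[
\kappa\cdot q-\BB(q,p)\le C_2|\kappa|(1+|p|)+C|\kappa|^{\gamma'}.
\]
Let $|x-y|\le\rho\le1$ and $\tau=\rho^{\gamma/(\gamma+1)}\in[\rho,1]$. If $t<\tau$, then $u(x,t)-u(y,t)\le C\tau$ by \eqref{short}. If $t\ge\tau$, use Lemma \ref{shift} with $b=1/\tau$, so that $\zeta_\tau=0$ and $|\kappa_s|\le\rho/\tau\le1$. By \eqref{cross},
\[
u(x,t)-u(y,t)\le C\rho\,\tau^{-1/\gamma}+C\tau\le C\tau.
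\]
Thus $\omega(\rho)\le C\rho^{\gamma/(\gamma+1)}$ for $\rho\le1$. As $u$ is bounded, $S(r)\le Cr^{-1/(\gamma+1)}$ for $r\le1$.

\textbf{Step 3.} We may assume $M\ge4L$ and $M^\gamma\ge F$. Lemma \ref{interp} then gives $M\le CM^{(\gamma-1)/(\gamma+1)}$, which bounds $M$.
\end{proof}

\subsection{Sharp bounds}

The next lemma is the main step. We close the gap between two points along one shift and open it along another, so that the first order terms cancel. This cancellation is useful only where $H$ is strongly convex. For that reason the second shift is paused whenever the gradient along $Y$ is small.

\begin{lemma}\label{step}
Assume \eqref{Hp} and $M\ge\max\{8C_H,4L\}$. Then for all $r>0$
\[
S(r)\le\max\Big\{S(3r/2),\tfrac45M\Big\}+C\sqrt{FM^{2-\gamma}}.
\]
\end{lemma}

\begin{proof}
Let $\rho\ge r$ and $|x-y|\le\rho$. Put $k=\sqrt{FM^{\gamma-2}}$ and $\tau=\rho/k$, so that $F\tau=\rho\sqrt{FM^{2-\gamma}}$. We must bound $(u(x,t)-u(y,t))/\rho$ by the right-hand side of the statement. If $t-\tau\notin J$, this follows from \eqref{short}. So assume $t-\tau\in J$.

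\textbf{Step 1:} two pointwise inequalities. Let $|p|,|q|\le M$ and $|\kappa|\le k$. If $\max\{|p|,|q|\}\ge M/8$, then \eqref{Hp} gives $\BB(q,p)\ge cM^{\gamma-2}|q-p|^2$. Young's inequality and $M^{2-\gamma}k^2=F$ yield
\begin{equation}\label{good}
\kappa\cdot q-\BB(q,p)\le\kappa\cdot p+CF.
\end{equation}
We also have
\begin{equation}\label{bad}
\kappa\cdot q-\BB(q,p)\le kM/8+CF\qquad\text{if }|p|<M/8.
\end{equation}
Indeed, this follows from \eqref{good} when $|q|\ge M/8$, and from $\BB\ge0$ otherwise.

\textbf{Step 2:} two opposite shifts. Let $\mathcal G=\{s\in(0,\tau):|p_s|\ge M/8\}$ and $\theta=|\mathcal G|/\tau\in[0,1]$. We apply Lemma \ref{shift} twice, with the same $Y$ and with
\[
b^1_s=\frac1\tau,\qquad b^2_s=-\frac1\tau\,\mathbf 1_{\mathcal G}(s).
\]
Then $|\kappa^i_s|\le k$, $\zeta^1_\tau=0$ and $|\zeta^2_\tau|\le(1+\theta)\rho$.

For $s\in\mathcal G$ we have $\kappa^1_s+\kappa^2_s=0$, so by \eqref{good} the two integrands add up to at most $CF$. For $s\notin\mathcal G$ we have $\kappa^2_s=0$, so the second integrand is nonpositive, while the first obeys \eqref{bad}. Adding the two inequalities,
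\begin{equation}\label{sum}
2\big(u(x,t)-u(y,t)\big)\le\EE\Big[\omega\big((1+\theta)\rho\big)+(1-\theta)\frac{\rho M}8\Big]+CF\tau.
\end{equation}

\textbf{Step 3.} If $\theta\ge1/2$, then $(1+\theta)\rho\ge3r/2$, and the bracket in \eqref{sum} is at most
\[
\rho\Big[(1+\theta)S(3r/2)+(1-\theta)\frac M8\Big]\le2\rho\max\Big\{S(3r/2),\frac M8\Big\}.
\]
If $\theta<1/2$, the bracket is at most $\rho M\big[1+\theta+(1-\theta)/8\big]\le\frac{25}{16}\rho M\le2\rho\cdot\frac45M$. Dividing \eqref{sum} by $2\rho$ concludes the proof.
\end{proof}

\begin{prop}\label{logprop}
Assume \eqref{Hp} and $M\ge\max\{8C_H,4L\}$. If $S(R)\le M/2$ for some $R>0$, then
\[
M^\gamma\le CF\log^2\big(2+RM^{\gamma-1}\big).
\]
\end{prop}

\begin{proof}
We may assume $M^\gamma\ge F$. Let $r_0=c_0M^{1-\gamma}$, and let $N\ge0$ be the smallest integer with $(3/2)^Nr_0\ge R$. Then $N\le C\log(2+RM^{\gamma-1})$. Lemma \ref{interp} and $N$ applications of Lemma \ref{step} give
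\[
\tfrac9{10}M\le S(r_0)\le\tfrac45M+CN\sqrt{FM^{2-\gamma}},
\]
that is, $M^\gamma\le CN^2F$.
\end{proof}

\begin{cor}\label{parab}
Assume \eqref{Hp} and $J=[0,T]$. Then $M^\gamma\le C\big(L^\gamma+F\log^2(2+TF^{2/\gamma'})\big)$.
\end{cor}

\begin{proof}
We may assume $M\ge\max\{8C_H,4L\}$ and $\lambda:=M^\gamma/F\ge1$. By \eqref{short}, $S(R)\le L+2FT/R\le M/2$ for $R=8FT/M$. Moreover $RM^{\gamma-1}=8TF^{2/\gamma'}\lambda^{1-2/\gamma}\le8TF^{2/\gamma'}\lambda$. Proposition \ref{logprop} gives
\[
\sqrt\lambda\le C\log\big(2+TF^{2/\gamma'}\big)+C\log(8\lambda),
\]
and the last term can be absorbed.
\end{proof}

\section{Existence and maximal regularity in Hilbert spaces}\label{hilb}

\subsection{Bounded costs}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $M_*\ge L$ be the bound of Proposition \ref{holder}, or that of Corollary \ref{parab} if \eqref{Hp} holds. It is valid in every dimension and on every interval $[0,T']$ with $T'\le T$. Put $R=M_*+1$ and $H_R=H\circ\pi_R$, where $\pi_R$ is the projection onto the closed ball of radius $R$. The function $H_R$ is bounded and Lipschitz.

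\textbf{Step 1:} the truncated problem. Consider, for bounded Borel $v:E\times(0,T]\to E$, the equation
\begin{equation}\label{volt}
v(t)=\nabla P_tu_0+\int_0^t\nabla P_{t-s}\big[f(s)-H_R(v(s))\big]\,ds.
\end{equation}
By \eqref{smooth}, the right-hand side is a contraction for the norm $\sup e^{-\lambda t}|v|$ if $\lambda$ is large. So \eqref{volt} has a unique solution $v$. It is the gradient of the function $u$ defined by \eqref{mild} with $H_R(v)$ in place of $H(\nabla u)$. It remains to prove that $|v|\le M_*$.

The Picard iterates starting from $0$ converge uniformly, at a rate which depends on the data only through $L$ and $F$. Suppose that $(u_0^n,f^n)\to(u_0,f)$ pointwise, with the same bounds $\|u_0\|_\infty,L,F$. By the first inequality in \eqref{smooth} and dominated convergence, each iterate converges pointwise in the norm of $E$. Hence $v^n\to v$ pointwise, and the bound $|v|\le M_*$ passes to such limits.

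\textbf{Step 2:} cylindrical data. Suppose that $u_0$ and $f$ depend on $x$ only through its first $d$ coordinates. Then the same is true of $v$ and $u$, and $v$ takes values in the span of $e_1,\dots,e_d$. Use the variables $x_k/g_k$, in which $\nabla$ is the usual gradient. By interior parabolic regularity, $u$ is a Lipschitz solution of \eqref{fin} with $A=\mathrm{diag}(a_1,\dots,a_d)$ and with $H_R$ in place of $H$. The restriction of $H$ to this span satisfies the same assumptions as $H$.

Assume that $u(\cdot,t)$ is $M_*$-Lipschitz for $t\le t_0$, which is true for $t_0=0$. Duhamel's formula and \eqref{smooth} give
\[
|Du(\cdot,t)|\le M_*+\sqrt{2(t-t_0)}\,\big(F+\sup|H_R|\big)\le R\qquad\text{for }t_0<t\le t_0+\tau_0,
\]
where $\tau_0>0$ does not depend on $t_0$. So $u$ solves the untruncated equation up to time $\min\{t_0+\tau_0,T\}$, and the a priori bound shows that it is $M_*$-Lipschitz up to that time. Finitely many steps give $|v|\le M_*$.

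\textbf{Step 3:} general data. Let $\Pi_d$ be the projection on the first $d$ coordinates. If $f$ is continuous, apply Step 2 to $u_0(\Pi_dx)$ and $f(\Pi_dx,t)$, and let $d\to\infty$ using Step 1. Now fix $u_0$. The set of Borel functions $f:Q_T\to[-F,F]$ for which $|v|\le M_*$ contains the continuous ones and is closed under pointwise limits. It therefore contains all of them. Thus $u$ is a mild solution, with the stated bounds.

Finally, the gradients of two mild solutions both solve \eqref{volt} when $R$ is large enough. They coincide by Step 1, and so do the solutions.
\end{proof}

\subsection{Unbounded costs}

\begin{proof}[Proof of Theorem \ref{main2}]
\textbf{Step 1:} existence. Let $\sigma>2/\gamma'$. For $j\ge1$, set $f_j=\max\{-2^j,\min\{f,2^j\}\}$, and let $u_j$ be the mild solution with data $u_0,f_j$. By \eqref{sharp},
\[
|\nabla u_j|\le M_j:=C_0\,(2^jj^2)^{1/\gamma}.
\]
By \eqref{H}, the difference $w=u_{j+1}-u_j$ satisfies
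\[
|\partial_tw-\LL w|\le C(2^jj^2)^{1/\gamma'}|\nabla w|+|f_{j+1}-f_j|.
\]
Chebyshev's inequality and \eqref{expf} give $\|f_{j+1}-f_j\|_2^2\le4^j\,\nu(|f|>2^j)\le4^jK\exp(-2^{j\sigma})$. Hence, by Lemma \ref{stab},
\begin{equation}\label{cauchy}
\|u_{j+1}-u_j\|_\WW\le C\exp\Big(C(2^jj^2)^{2/\gamma'}+j-\tfrac12\,2^{j\sigma}\Big)\le C\exp\big(-\tfrac14\,2^{j\sigma}\big).
\end{equation}
The last inequality is where $\sigma>2/\gamma'$ is used. Since $\|u_1\|_\WW\le C$ by \eqref{L2}, the sequence $u_j$ converges in $\WW$ to some $u$ with $\|u\|_\WW\le C$. Along a subsequence all the terms of the equation converge almost everywhere, so $u$ is a strong solution.

\textbf{Step 2:} maximal regularity. Summing \eqref{cauchy} and using Chebyshev's inequality again,
\[
\nu\big(|\nabla u|>M_j+1\big)\le\|\nabla u-\nabla u_j\|_2^2\le C\exp\big(-\tfrac12\,2^{j\sigma}\big).
\]
Let $\Phi(s)=s^\gamma/\log^2(e+s)$. If $s\le M_{j+1}+1$, then $\Phi(s)\le C_12^j$, as one sees by considering separately $s^\gamma\le2^j$ and $s^\gamma>2^j$. Splitting $Q_T$ according to the levels $M_j+1$, we get
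\[
\iint_{Q_T}\exp\big(c\,\Phi(|\nabla u|)^\sigma\big)\,d\nu\le C+C\sum_{j\ge1}\exp\Big(\big(cC_1^\sigma-\tfrac12\big)2^{j\sigma}\Big).
\]
This proves \eqref{maxreg} with $c=C_1^{-\sigma}/4$. In particular $\exp(|\nabla u|^\beta)$ is integrable for all $\beta<\gamma\sigma$, and $\gamma\sigma>2(\gamma-1)$.

\textbf{Step 3:} uniqueness. Let $u,\tilde u$ be strong solutions such that $\exp(|\nabla u|^\beta)$ and $\exp(|\nabla\tilde u|^\beta)$ are integrable for some $\beta>2(\gamma-1)$. Put $w=u-\tilde u$ and $b=C_H\big(1+(|\nabla u|+|\nabla\tilde u|)^{\gamma-1}\big)$. For every $N\ge1$,
\[
|\partial_tw-\LL w|\le N|\nabla w|+g_N,\qquad g_N=b\,|\nabla w|\,\mathbf 1_{\{b>N\}}.
\]
We have $b|\nabla w|\in L^4(\nu)$ and $\nu(b>N)\le C\exp(-cN^{\beta/(\gamma-1)})$. By H\"older's inequality and Lemma \ref{stab},
\[
\|w\|_\WW\le C\exp\big(CN^2-c'N^{\beta/(\gamma-1)}\big),
\]
which tends to $0$ as $N\to\infty$. This completes the proof of (i).

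\textbf{Step 4:} non-existence. Let $\sigma<2/\gamma'$ and choose $m\in(\gamma',2/\sigma)$. The variable $y=\sqrt{a_1}\,x_1/g_1$ is a standard Gaussian under $\mu$. So $f=-|y|^m$ has $\exp(|f|^\sigma)\in L^1(\nu)$. Suppose that $u$ is a strong solution. For $R>0$ let
\[
\xi(t)=R\sin(\pi t/T),\qquad\varrho(x,t)=\exp\big(\xi(t)y-\xi(t)^2/2\big).
\]
Under the probability measure $\varrho\,d\mu$ the variable $y$ has mean $\xi$. Testing the equation with $\varrho$ and integrating by parts,
\[
\frac d{dt}\int u\varrho\,d\mu=\int\Big[\big(a_1^{-1/2}\xi'-a_1^{1/2}\xi\big)\,\nabla u\cdot e_1-H(\nabla u)-|y|^m\Big]\varrho\,d\mu\le C(1+R^{\gamma'})-|\xi|^m,
\]
by \eqref{H} and the inequalities of Young and Jensen. Here $C$ does not depend on $R$. Since $\varrho=1$ at times $0$ and $T$,
\[
\int u(T)\,d\mu\le\int u_0\,d\mu+C(1+R^{\gamma'})-cR^m.
\]
The right-hand side tends to $-\infty$ as $R\to\infty$, a contradiction.
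\end{proof}

\begin{rem}
In case (i), $f-H(\nabla u)$ belongs to $L^q(\nu)$ for every finite $q$. If $u_0=0$, linear maximal regularity for symmetric Markov semigroups \cite{Lamberton} then shows that $\partial_tu$ and $\LL u$ belong to all these spaces as well.
\end{rem}

\section{Applications to stationary equations in high dimension}\label{stat}

The lower bounds come from the following one-dimensional example, in which $s$ is a backward time variable. It is proved in the Appendix.

\begin{lemma}\label{example}
There are $\Gamma\ge2$ and $C$, depending only on $\gamma$, with the following property. For every integer $n\ge1$ there is $U\in C_c^\infty(\R\times[0,\infty))$, $U=U(y,s)$, vanishing for $s\ge2\Gamma^{2n}$, such that
\[
\big|-U_s-U_{yy}+|U_y|^\gamma\big|\le C,\qquad|U_y(0,0)|^\gamma=n^2,\qquad|U_y|^\gamma+|U_s|+|U_{ss}|\le Cn^2.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main3}]
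{\it The upper bound. }Replacing $u(x)$ by $\lambda^{\gamma'-2}u(\lambda x)$ multiplies both $\|Du\|_\infty^\gamma$ and $\|f\|_\infty$ by $\lambda^{\gamma'}$. So it suffices to show that $M^\gamma\le C\log^2(d+1)$ when $|f|\le1$. We regard $u$ as a Lipschitz solution of \eqref{fin} with $J=\R$, $A=0$ and $F=1$. We may assume that $M\ge8C_H$ and that $m:=M/4$ satisfies $m^\gamma>2$.

Let $R_0=2d\,m^{1-\gamma}$. Fix $y\in\R^d$ and $\eps>0$, write $r=|x-y|$, and set
\[
\phi(x)=u(y)+MR_0+mr+\eps r^2.
\]
For $r\ge R_0$ we have $|D\phi|=m+2\eps r\ge m$ and $\Delta\phi\le\frac dr|D\phi|\le\frac12|D\phi|^\gamma$. Hence $-\Delta\phi+|D\phi|^\gamma\ge m^\gamma/2>1$ there. The function $u-\phi$ is nonpositive for $r\le R_0$ and tends to $-\infty$ at infinity. By Bony's maximum principle \cite{Bony}, it cannot have a maximum in $\{r>R_0\}$. So $u\le\phi$, and letting $\eps\to0$ gives
\[
\omega(\rho)\le MR_0+m\rho.
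\]
Thus $S(4R_0)\le M/2$. Since $4R_0M^{\gamma-1}=8\cdot4^{\gamma-1}d$, Proposition \ref{logprop} gives the claim.

\smallskip

{\it The lower bound. }Any nonzero $u\in C_c^\infty(\R^d)$ shows that $\Lambda_\gamma(d)>0$, so we may assume that $k:=d-1\ge\Gamma^4$. Let $n$ be the largest integer with $\Gamma^{4n}\le k$, and take $U$ from Lemma \ref{example}. We let the squared radius in $k$ variables play the role of time, as in \cite{Perelman,Davey}. For $(y,z)\in\R\times\R^k$ define
\[
u(y,z)=U(y,s),\qquad s=\frac{|z|^2}{2k}.
\]
Then $u\in C_c^\infty(\R^d)$, and
\[
\Delta_zu=U_s+\frac{2s}k\,U_{ss},\qquad|D_zu|^2=\frac{2s}k\,U_s^2.
\]
On the support of $u$ we have $2s/k\le4\Gamma^{-2n}$. Therefore $|\Delta_zu-U_s|\le Cn^2\Gamma^{-2n}$ and $|D_zu|\le Cn^2\Gamma^{-n}$. In particular $|Du|^\gamma\le Cn^2$, and
\[
0\le|Du|^\gamma-|U_y|^\gamma\le\gamma|Du|^{\gamma-1}|D_zu|\le Cn^4\Gamma^{-n}.
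\]
It follows that $\big|-\Delta u+|Du|^\gamma\big|\le C$, while $|Du(0)|^\gamma=n^2\ge c\log^2(d+1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{schr}]
The function $u=-\log\psi$ solves $-\Delta u+|Du|^2=V$. Harnack's inequality and interior estimates on unit balls show that $u\in W^{2,q}_{\rm loc}$ for all finite $q$ and that $Du$ is bounded, by a constant depending on $d$ and $\|V\|_\infty$. So the upper bound of Theorem \ref{main3} applies with $\gamma=2$. For optimality, take $\psi=e^{-u}$ with $u$ as in the lower bound.
\end{proof}

\begin{rem}\label{optimal}
Let $T\ge2\Gamma^2$, and let $n$ be the largest integer with $2\Gamma^{2n}\le T$. The function $u(y,t)=U(y,T-t)$ vanishes at $t=0$ and satisfies
\[
\big|\partial_tu-u_{yy}+|u_y|^\gamma\big|\le C,\qquad\|u_y\|_\infty^\gamma\ge c\log^2T.
\]
The rescaled functions $\lambda^{\gamma'-2}u(\lambda y,\lambda^2t)$ then have $\|u_y\|_\infty^\gamma\ge cF\log^2(TF^{2/\gamma'})$, for any prescribed $F$ and $T$ with $TF^{2/\gamma'}$ large. They have compact support, so a drift $a_1y\,u_y$ with $a_1$ small can be absorbed in the right-hand side. Hence \eqref{sharp} is optimal among estimates that are uniform in $A$.
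\end{rem}

\appendix
\section{A solution with a large gradient}

The example is a nested sequence of planar waves with increasing slopes. For a related loss of Lipschitz regularity in first order equations, see \cite[Section 5.1]{CC}.

\begin{proof}[Proof of Lemma \ref{example}]
Here $H(p)=|p|^\gamma$ on $\R$. For $j\ge0$ set
\[
p_j=j^{2/\gamma},\qquad c_j=H'(p_j)=\gamma j^{2/\gamma'},\qquad\delta_j=p_{j+1}-p_j.
\]
Since $\delta_j$ is comparable to $(j+1)^{2/\gamma-1}$,
\begin{equation}\label{elem}
\delta_j\le C\delta_{j+1},\qquad0\le c_{j+1}-c_j\le C/\delta_j,\qquad(1+c_j)\delta_j\le C(j+1).
\end{equation}
Moreover, for each $C_1$ there is $C_2$ such that
\begin{equation}\label{breg}
\BB(p_j+q,p_j)\le C_2\qquad\text{if }|q|\le C_1\delta_j.
\end{equation}
Indeed, for large $j$ we have $|q|\le p_j/2$, so the left-hand side is at most $Cp_j^{\gamma-2}q^2$, and $p_j^{\gamma-2}\delta_j^2\le C$. Only finitely many other $j$ remain.

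The planar waves $W_j=p_jy+j^2s$ solve $-W_s-W_{yy}+|W_y|^\gamma=0$, and $W_0=0$. With $\eta_j=y+c_js$,
\[
W_{j+1}-W_j=\delta_j\eta_j+\BB(p_{j+1},p_j)\,s.
\]
Fix a smooth function $\chi$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $0\le j\le n-1$ put
\[
\tau_j=\Gamma^{2n-j},\qquad\ell_j=\tau_j/\delta_j,\qquad\chi_j=\chi(s/\tau_j)\,\chi(\eta_j/\ell_j),\qquad v_j=\chi_j\,(W_{j+1}-W_j).
\]
We define $U=\sum_{j=0}^{n-1}v_j$ on $\{s\ge0\}$, and set $\chi_n=0$.

On the support of $\chi_{j+1}$ we have $s\le2\tau_j/\Gamma$ and, by \eqref{elem},
\[
|\eta_j|\le2\ell_{j+1}+2(c_{j+1}-c_j)\tau_{j+1}\le C\ell_j/\Gamma.
\]
We fix $\Gamma$ so large that $\chi_j=1$ in a neighborhood of this support. Then $U=0$ outside $\operatorname{supp}\chi_0$, and $U=W_n$ near the origin. This gives the claims on the support and on $U_y(0,0)$. Near any point of $\operatorname{supp}\chi_j\setminus\operatorname{supp}\chi_{j+1}$ we have $U=W_j+v_j$.

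Regard $v_j$ as a function of $(\eta,s)=(\eta_j,s)$. By \eqref{breg}, $|W_{j+1}-W_j|\le C\tau_j$ on $\operatorname{supp}\chi_j$, and
\[
|\partial_s^a\partial_\eta^bv_j|\le C\tau_j^{1-a}\ell_j^{-b}\qquad\text{for }a+b\le2.
\]
In particular $|\partial_sv_j|\le C$, $|\partial_\eta v_j|\le C\delta_j$ and $|\partial^2_\eta v_j|\le C\delta_j^2/\tau_j\le Cn^2\Gamma^{-n}\le C$. Differentiation in $s$ at fixed $y$ acts as $\partial_s+c_j\partial_\eta$. Therefore
\[
-U_s-U_{yy}+|U_y|^\gamma=-\partial_sv_j-\partial_\eta^2v_j+\BB(p_j+\partial_\eta v_j,\,p_j),
\]
which is bounded by \eqref{breg}. Finally, by \eqref{elem},
\[
|U_y|\le p_j+C\delta_j\le Cn^{2/\gamma},\qquad|U_s|\le j^2+C(1+c_j\delta_j)\le Cn^2,\qquad|U_{ss}|\le C\frac{(1+c_j\delta_j)^2}{\tau_j}\le Cn^2.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AC} H. Amann and M. G. Crandall. On some existence theorems for semi-linear elliptic equations. \emph{Indiana Univ. Math. J.} 27 (1978).

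\bibitem{Bony} J.-M. Bony. Principe du maximum dans les espaces de Sobolev. \emph{C. R. Acad. Sci. Paris S\'er. A} 265 (1967).

\bibitem{CC} P. Cannarsa and P. Cardaliaguet. H\"older estimates in space-time for viscosity solutions of Hamilton-Jacobi equations. \emph{Comm. Pure Appl. Math.} 63 (2010).

\bibitem{CDP} P. Cannarsa and G. Da Prato. Second-order Hamilton-Jacobi equations in infinite dimensions. \emph{SIAM J. Control Optim.} 29 (1991).

\bibitem{CS} P. Cannarsa and C. Sinestrari. \emph{Semiconcave functions, Hamilton-Jacobi equations, and optimal control}. Birkh\"auser, 2004.

\bibitem{Cirant} M. Cirant. On the improvement of H\"older seminorms in superquadratic Hamilton-Jacobi equations. \emph{J. Funct. Anal.} 288 (2025).

\bibitem{CGarma} M. Cirant and A. Goffi. On the problem of maximal $L^q$-regularity for viscous Hamilton-Jacobi equations. \emph{Arch. Ration. Mech. Anal.} 240 (2021).

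\bibitem{CGpar} M. Cirant and A. Goffi. Maximal $L^q$-regularity for parabolic Hamilton-Jacobi equations and applications to Mean Field Games. \emph{Ann. PDE} 7 (2021).

\bibitem{DPZ} G. Da Prato and J. Zabczyk. \emph{Second order partial differential equations in Hilbert spaces}. Cambridge University Press, 2002.

\bibitem{Davey} B. Davey. Parabolic theory as a high-dimensional limit of elliptic theory. \emph{Arch. Ration. Mech. Anal.} 228 (2018).

\bibitem{DHB} F. Delbaen, Y. Hu and X. Bao. Backward SDEs with superquadratic growth. \emph{Probab. Theory Related Fields} 150 (2011).

\bibitem{Evans} L. C. Evans. Adjoint and compensated compactness methods for Hamilton-Jacobi PDE. \emph{Arch. Ration. Mech. Anal.} 197 (2010).

\bibitem{FGS} G. Fabbri, F. Gozzi and A. \'Swi\c{e}ch. \emph{Stochastic optimal control in infinite dimension}. Springer, 2017.

\bibitem{Goffi} A. Goffi. Quantitative maximal $L^2$-regularity for viscous Hamilton-Jacobi PDEs in 2D and Mean Field Games. arXiv:2603.09515.

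\bibitem{GG} B. Goldys and F. Gozzi. Second order parabolic Hamilton-Jacobi-Bellman equations in Hilbert spaces and stochastic control: $L^2_\mu$ approach. \emph{Stochastic Process. Appl.} 116 (2006).

\bibitem{Gozzi} F. Gozzi. Global regular solutions of second order Hamilton-Jacobi equations in Hilbert spaces with locally Lipschitz nonlinearities. \emph{J. Math. Anal. Appl.} 198 (1996).

\bibitem{Gross} L. Gross. Invariance of intrinsic hypercontractivity under perturbation of Schr\"odinger operators. arXiv:2412.20282.

\bibitem{KZ} F. Kong and X. Zeng. Maximal regularity and existence for superquadratic parabolic Hamilton-Jacobi equations: the endpoint case. arXiv:2609.33798.

\bibitem{Krylov} N. V. Krylov. \emph{Controlled diffusion processes}. Springer, 1980.

\bibitem{Lamberton} D. Lamberton. \'Equations d'\'evolution lin\'eaires associ\'ees \`a des semi-groupes de contractions dans les espaces $L^p$. \emph{J. Funct. Anal.} 72 (1987).

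\bibitem{Lions} P.-L. Lions. Quelques remarques sur les probl\`emes elliptiques quasilin\'eaires du second ordre. \emph{J. Analyse Math.} 45 (1985).

\bibitem{Masiero} F. Masiero. Hamilton Jacobi Bellman equations in infinite dimensions with quadratic and superquadratic Hamiltonian. \emph{Discrete Contin. Dyn. Syst.} 32 (2012).

\bibitem{MR} F. Masiero and A. Richou. HJB equations in infinite dimension with locally Lipschitz Hamiltonian and unbounded terminal condition. \emph{J. Differential Equations} 257 (2014).

\bibitem{Perelman} G. Perelman. The entropy formula for the Ricci flow and its geometric applications. arXiv:math/0211159.

\bibitem{PP} A. Porretta and E. Priola. Global Lipschitz regularizing effects for linear and nonlinear parabolic equations. \emph{J. Math. Pures Appl.} 100 (2013).

\bibitem{SS} B. Sirakov and P. Souplet. Elliptic regularity estimates with optimized constants and applications. arXiv:2411.19367.

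\end{thebibliography}

\end{document}
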